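\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\bGa}{\mathbf{\Gamma}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ical}{\mathcal{I}}
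\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}

\title[Elastic Neumann--Poincar\'e spectrum and cloaking]
{Short proofs for the Neumann--Poincar\'e spectrum and anomalous localized
resonance in elasticity at finite frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng, Li and Liu determined the spectral system of the elastic
Neumann--Poincar\'e operator on a ball at an arbitrary frequency. They applied it
to polariton resonance and to cloaking due to anomalous localized resonance
(CALR). We give short proofs of these results. The spectral system is read off
from a product of two explicit $2\times2$ matrices, which comes from the scalar
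addition theorem, two Bessel recurrences and one formula for the traction.
Resonance and cloaking follow from locating a zero of one scalar function. This
also shows that the required shear modulus exists, and it gives a two-sided
estimate of the dissipated energy. We correct a misprint in the spectral
coefficients and make the hypotheses of the cloaking theorem precise.

\medskip
\noindent{\bf Keywords:} Neumann--Poincar\'e operator, Lam\'e system, finite
frequency, negative material, anomalous localized resonance
\end{abstract}

\maketitle

\section{Introduction}

An inclusion with negative material parameters can respond to a fixed source
with an arbitrarily large field. In a core-shell structure the dissipated energy
may blow up while the far field stays bounded, so that the source becomes
invisible once the energy is normalized. This effect, cloaking due to anomalous
localized resonance (CALR), was found by Milton and Nicorovici \cite{MN}. Ammari
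et al.\ \cite{ACKLM} related it to the spectrum of a Neumann--Poincar\'e (N-P)
operator. For elastostatics we refer to \cite{AJKKY,DLL0}, for the Helmholtz
equation at finite frequency to \cite{LL}, and for the Lam\'e system at finite
frequency to \cite{DLL,LLZ}. Our subject is the paper \cite{DLL} of Deng, Li and
Liu, whose setting we now recall.

Let $D\subset\Omega\subset\mathbb{R}^3$ be concentric balls, where $D$ may be
empty. The isotropic tensor $\mathbf{C}_0$ has Lam\'e parameters
$(\breve\lambda,\breve\mu)$ in $D$, $(\hat\lambda,\hat\mu)$ in
$\Omega\setminus\overline D$ and $(\lambda,\mu)$ outside $\Omega$. The core and
the matrix are regular materials: $\mu>0$, $3\lambda+2\mu>0$, and likewise for
$(\breve\lambda,\breve\mu)$. In the shell $\Im\hat\lambda>0$ and $\Im\hat\mu>0$.
Given $\omega>0$ and a source $\bff\in H^{-1}(\mathbb{R}^3)^3$ with compact
support outside $\overline\Omega$, the displacement
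$\bu\in H^1_{\rm loc}(\mathbb{R}^3)^3$ solves
\begin{equation}\label{eq:lame}
 \nabla\cdot\mathbf{C}_0\nabla^s\bu+\omega^2\bu=\bff\quad\text{in }\mathbb{R}^3,
\end{equation}
where $\nabla\bu=(\partial_ju_i)$ and
$\nabla^s\bu=\frac12(\nabla\bu+\nabla\bu^t)$. Its pressure and shear parts obey
the Sommerfeld condition with the wave numbers $k_p=\omega/\sqrt{\lambda+2\mu}$
and $k_s=\omega/\sqrt\mu$. The dissipated energy is
\[
 E(\bu)=\int_{\Omega\setminus\overline D}
 \big(\Im\hat\lambda\,|\nabla\cdot\bu|^2+2\,\Im\hat\mu\,|\nabla^s\bu|^2\big)\,d\bx .
\]
Polariton resonance means that the shell parameters can be chosen to make
$E(\bu)$ exceed any given $M$. CALR means that, in addition, $|\bu|\le C$ outside
some ball, with $C$ and the ball independent of that choice. No smallness of
$\omega\operatorname{diam}\Omega$ is assumed.

The central result of \cite{DLL} is the complete spectral system of the N-P
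operator on a sphere \cite[Theorem 3.2]{DLL}. Its proof introduces coupling
coefficients between spherical harmonics of neighbouring degrees, integrates the
Hessian of the Helmholtz kernel against vector harmonics, and differentiates the
outcome by means of nine identities. Two long calculations are left to the
reader. We prove the result as Theorem~\ref{thm:ks}, with all calculations
shown, and none of these steps is needed. The elastic single layer potential is
a combination of the solenoidal part of one scalar potential and the
irrotational part of another. On a sphere both parts can be written down by
inspection, and one formula gives the traction of both.

Theorems~\ref{thm:res} and~\ref{thm:calr} are the applications to resonance and
to CALR, which correspond to \cite[Theorems 4.1 and 5.1]{DLL}. We prove them
without layer potentials. For large degrees the explicit solution of a
$4\times4$ system in \cite{DLL} is replaced by the observation that the inner
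interface is not resonant, so that a single scalar equation decides the matter.

Two remarks are in order. The first concerns earlier work. Our traction formula
is the classical one involving the G\"unter derivative (see \cite{Kup} and
\cite[\S4.2]{BXY}), which acts diagonally on the vector harmonics used below. The
fields $\bP_k,\bQ_k$ of Section~3 are multiples of the classical spherical
vector waves \cite[Chapter 13]{MF}. Expanding the whole fundamental matrix in
such waves is another route to the layer operators on a sphere; see \cite{DR,DL}
for analyses in terms of these waves and of spherical harmonics. We need neither
that expansion nor tables of tractions. The static spectrum is in
\cite{DLL0,SX}, and \cite{DLL0} already uses the diagonal action of the scalar
potential on vector harmonics. Direct matching of modes, with the loss tied to
the resonant degree, is used for the Helmholtz equation in \cite{LL}.

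The second remark concerns the statements, which we quote from the arXiv version
of \cite{DLL}. One spectral coefficient there contains a misprint
(Remark~\ref{rem:misprint}). Moreover, the cloaking theorem tunes $\hat\mu$ by an
implicit condition which cannot be evaluated as printed, and whose solvability
is checked only numerically. We therefore do not use that condition literally.
Its purpose is to place $\hat\mu$ next to a zero of a determinant. There are two
such zeros. We prove all the conclusions of the theorem for one of them, and
Remark~\ref{rem:root} shows that the other produces no resonance.

Section~2 collects the textbook facts that we use. Section~3 derives the
spectral system, Section~4 treats polariton resonance, and Section~5 treats CALR.

\section{Preliminaries}

Write $r=|\bx|$ and $\bnu=\bx/r$. Let $B_R$ be the open ball $\{r<R\}$, with
boundary $\bbS_R$, and let $\bbS=\bbS_1$. The traction on a sphere is
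$\partial_{\bnu}\bv=\lambda(\nabla\cdot\bv)\bnu+2\mu(\nabla^s\bv)\bnu$. With
$\Phi_k=-e^{\rmi kr}/(4\pi r)$, the fundamental matrix is
\begin{equation}\label{eq:Gamma}
 \bGa^\omega=\mu^{-1}\Phi_{k_s}\bI+\omega^{-2}\nabla^2(\Phi_{k_s}-\Phi_{k_p}),
\end{equation}
where $\nabla^2$ is the Hessian. Let $\bS$ and $S_k$ be the single layer
potentials on $\bbS_R$ with kernels $\bGa^\omega$ and $\Phi_k$; the latter acts
on each Cartesian component. The N-P operator $\bK^*=(\bK^\omega_{\bbS_R})^*$ is
the principal value integral operator with kernel
$\partial_{\bnu(\bx)}\bGa^\omega(\bx-\by)$. It is bounded on $L^2(\bbS_R)^3$, and
the exterior trace of the traction satisfies \cite{Kup}
\begin{equation}\label{eq:jump}
 \partial_{\bnu}\bS[\bphi]\big|_+=\big(\tfrac12\bI+\bK^*\big)[\bphi].
\end{equation}

Let $Y=Y_n^m$, $|m|\le n$, be the orthonormal spherical harmonics, and put
\[
 \Tcal_n^m=\nabla_\bbS Y\times\bnu,\qquad
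 \Ical_{n-1}^m=\nabla_\bbS Y+nY\bnu,\qquad
 \Ncal_{n+1}^m=-\nabla_\bbS Y+(n+1)Y\bnu .
\]
We regard these as functions of $\bx/r$ and often drop the indices. For $n=0$
the first two vanish, and terms containing them are omitted. The nonzero fields
form an orthogonal basis of $L^2(\bbS)^3$, and
$\sum_m|\Tcal_n^m|^2=n(n+1)(2n+1)/(4\pi)$; see \cite[\S2.4]{Ned}. The definitions
give
\begin{equation}\label{eq:alg}
 (2n+1)Y\bnu=\Ical+\Ncal,\qquad
 (2n+1)\,\Tcal\times\bnu=-(n+1)\Ical+n\Ncal,
\end{equation}
\begin{equation}\label{eq:solid}
 r^n\Tcal=\nabla(r^nY)\times\bx,\qquad
 r^{n-1}\Ical=\nabla(r^nY),\qquad
 r^{-n-2}\Ncal=-\nabla(r^{-n-1}Y).
\end{equation}
The fields in \eqref{eq:solid} are harmonic and divergence free, and the last
two are curl free. In particular, \emph{the Cartesian components of $\Tcal$,
$\Ical$, $\Ncal$ are spherical harmonics of degrees $n$, $n-1$, $n+1$,
respectively.}

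Let $j_n$ and $h_n$ be the spherical Bessel and Hankel functions of the first
kind. The addition theorem \cite[\S2.4]{CK} states that
$\Phi_k(\bx-\by)=-\rmi k\sum_{n,m}h_n(k|\bx|)j_n(k|\by|)Y_n^m(\bx)\overline{Y_n^m(\by)}$
for $|\bx|>|\by|$. Hence, for a spherical harmonic $Z$ of degree $\ell$,
\begin{equation}\label{eq:scalar}
 S_k[Z]=-\rmi kR^2j_\ell(kR)\,h_\ell(kr)Z\qquad(r>R).
\end{equation}
Both $w_n=j_n$ and $w_n=h_n$ satisfy \cite[Chapter 10]{NIST}
\begin{equation}\label{eq:rec}
 \tau w_n'(\tau)=nw_n(\tau)-\tau w_{n+1}(\tau)=\tau w_{n-1}(\tau)-(n+1)w_n(\tau).
\end{equation}
Sections 4 and 5 use three more facts from the same source. The Wronskian is
$j_nh_n'-j_n'h_n=\rmi/\tau^2$. The modulus $|h_n|$ is positive and decreasing on
$(0,\infty)$. Finally, the power series give
\begin{equation}\label{eq:asym}
 j_n(\tau)=\frac{\tau^n}{(2n+1)!!}\big(1+\Ocal(n^{-1})\big),\qquad
 h_n(\tau)=\frac{(2n-1)!!}{\rmi\tau^{n+1}}\big(1+\Ocal(n^{-1})\big),
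\end{equation}
uniformly for $\tau$ in bounded subsets of $\mathbb{C}\setminus\{0\}$.

\section{Spectral results for the Neumann--Poincar\'e operator}

By \eqref{eq:jump}, it suffices to find the single layer potentials of $\Tcal$,
$\Ical$, $\Ncal$ outside the ball and to take their tractions. One lemma
supplies all the derivatives.

\begin{lem}\label{lem:trac}
Let $g=g(r)$ be smooth. Then
\begin{equation}\label{eq:tracT}
 \nabla\cdot(g\Tcal)=0,\qquad \partial_{\bnu}(g\Tcal)=\mu(g'-g/r)\Tcal .
\end{equation}
If $(\bV,\sigma)$ is $(\Ical,n-1)$ or $(\Ncal,-n-2)$, then $\bv=g\bV$ satisfies
\begin{gather}
 \nabla\cdot\bv=(g'-\sigma g/r)\,\bnu\cdot\bV,\qquad
 \nabla\times\bv=(g'-\sigma g/r)\,\bnu\times\bV,\label{eq:divcurl}\\
 \partial_{\bnu}\bv=\frac{2\mu\sigma}{r}\,\bv
 +(\lambda+2\mu)(\nabla\cdot\bv)\bnu+\mu(\nabla\times\bv)\times\bnu .\label{eq:trac}
\end{gather}
\end{lem}

\begin{proof}
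The field $\bv=g\Tcal$ is tangential and is a radial multiple of a divergence
free field, so $\nabla\cdot\bv=0$. We have $(\nabla\bv)\bnu=g'\Tcal$, and
differentiating $\bx\cdot\bv=0$ gives $(\nabla\bv)^t\bnu=-\bv/r$. This proves
\eqref{eq:tracT}.

In the other two cases write $\bv=\gamma\bw$ with $\gamma=r^{-\sigma}g$ and
$\bw=r^\sigma\bV$, so that $\nabla\bv=\gamma\nabla\bw+\gamma'\bw\bnu^t$. By
\eqref{eq:solid} the matrix $\nabla\bw$ is symmetric and trace free, which gives
\eqref{eq:divcurl}. By symmetry and homogeneity
$(\nabla\bw)^t\bnu=\sigma\bw/r$, whence
$(\nabla\bv)^t\bnu=\sigma\bv/r+(\nabla\cdot\bv)\bnu$. Inserting this into the
general identity
$2(\nabla^s\bv)\bnu=2(\nabla\bv)^t\bnu+(\nabla\times\bv)\times\bnu$ yields
\eqref{eq:trac}.
\end{proof}

We apply \eqref{eq:divcurl} to $h_{n-1}(kr)\Ical$ and $h_{n+1}(kr)\Ncal$. By
\eqref{eq:rec}, the factor $g'-\sigma g/r$ equals $-kh_n(kr)$ and $kh_n(kr)$,
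respectively. So the two divergences are $-nkh_nY$ and $(n+1)kh_nY$, and both
curls equal $kh_n\Tcal$. The combinations
\[
 \bP_k=h_{n-1}(kr)\Ical-h_{n+1}(kr)\Ncal,\qquad
 \bQ_k=(n+1)h_{n-1}(kr)\Ical+nh_{n+1}(kr)\Ncal
\]
therefore satisfy
\begin{equation}\label{eq:PQ}
\begin{aligned}
 \nabla\times\bP_k&=0,&\qquad \nabla\cdot\bP_k&=-(2n+1)kh_n(kr)Y,\\
 \nabla\cdot\bQ_k&=0,& \nabla\times\bQ_k&=(2n+1)kh_n(kr)\Tcal .
\end{aligned}
\end{equation}
Put $t_s=k_sR$ and $t_p=k_pR$.

\begin{prop}\label{prop:single}
For $r>R$ one has $\bS[\Tcal]=-\rmi\mu^{-1}Rt_sj_n(t_s)h_n(k_sr)\Tcal$ and
\begin{align*}
 \bS[\Ical]&=-\frac{\rmi R}{2n+1}\Big(t_sj_{n-1}(t_s)\frac{\bQ_{k_s}}{\mu}
   +n\,t_pj_{n-1}(t_p)\frac{\bP_{k_p}}{\lambda+2\mu}\Big),\\
 \bS[\Ncal]&=-\frac{\rmi R}{2n+1}\Big(t_sj_{n+1}(t_s)\frac{\bQ_{k_s}}{\mu}
   -(n+1)\,t_pj_{n+1}(t_p)\frac{\bP_{k_p}}{\lambda+2\mu}\Big).
\end{align*}
\end{prop}

\begin{proof}
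Let $\Pi_k=-k^{-2}\nabla\nabla\cdot{}$. Since
$\omega^2=\mu k_s^2=(\lambda+2\mu)k_p^2$, formula \eqref{eq:Gamma} says that
\[
 \bS=\frac1\mu(\bI-\Pi_{k_s})S_{k_s}+\frac1{\lambda+2\mu}\Pi_{k_p}S_{k_p}
 \qquad(r>R).
\]
The operator $\Pi_k$ annihilates the divergence free fields $h_n(kr)\Tcal$ and
$\bQ_k$. It fixes $\bP_k$, which is curl free and solves
$(\Delta+k^2)\bP_k=0$. The three formulas now follow from \eqref{eq:scalar},
which gives $S_k[\Tcal]=-\rmi kR^2j_n(kR)h_n(kr)\Tcal$ and
\[
 S_k[\Ical]=-\rmi kR^2j_{n-1}(kR)\frac{\bQ_k+n\bP_k}{2n+1},\qquad
 S_k[\Ncal]=-\rmi kR^2j_{n+1}(kR)\frac{\bQ_k-(n+1)\bP_k}{2n+1}.\qedhere
\]
\end{proof}

Let $\kappa_s=1$ and $\kappa_p=\mu/(\lambda+2\mu)$. For $q\in\{s,p\}$ set
\[
 A_q=t_qh_n(t_q)-2\kappa_q(n-1)h_{n-1}(t_q),\qquad
 B_q=t_qh_n(t_q)-2\kappa_q(n+2)h_{n+1}(t_q).
\]
Define $\fb_n=-\rmi t_sj_n(t_s)\big(t_sh_n'(t_s)-h_n(t_s)\big)$ and
\begin{equation}\label{eq:matrix}
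 \begin{pmatrix}\fc_{1n}&\fc_{2n}\\ \fd_{1n}&\fd_{2n}\end{pmatrix}
 =\frac{\rmi}{2n+1}
 \begin{pmatrix}(n+1)A_s&A_p\\ -nB_s&B_p\end{pmatrix}
 \begin{pmatrix}t_sj_{n-1}(t_s)&t_sj_{n+1}(t_s)\\
   n\,t_pj_{n-1}(t_p)&-(n+1)t_pj_{n+1}(t_p)\end{pmatrix}.
\end{equation}

\begin{thm}\label{thm:ks}
Let $\omega,R>0$, $n\ge1$ and $|m|\le n$. Then
\[
 \bK^*[\Tcal_n^m]=\lambda_{1,n}\Tcal_n^m,\qquad
 \bK^*[\Ucal_n^m]=\lambda_{2,n}\Ucal_n^m,\qquad
 \bK^*[\Vcal_n^m]=\lambda_{3,n}\Vcal_n^m,
\]
where $\lambda_{1,n}=\fb_n-\frac12$ and the remaining quantities are as follows.
If $\fd_{1n}\ne0$, let $\delta_n$ be a square root of
$(\fd_{2n}-\fc_{1n})^2+4\fd_{1n}\fc_{2n}$. Then
\begin{align*}
 \lambda_{2,n}&=\tfrac12(\fc_{1n}+\fd_{2n}-1+\delta_n),&
 \Ucal_n^m&=(\fc_{1n}-\fd_{2n}+\delta_n)\Ical_{n-1}^m+2\fd_{1n}\Ncal_{n+1}^m,\\
 \lambda_{3,n}&=\tfrac12(\fc_{1n}+\fd_{2n}-1-\delta_n),&
 \Vcal_n^m&=(\fc_{1n}-\fd_{2n}-\delta_n)\Ical_{n-1}^m+2\fd_{1n}\Ncal_{n+1}^m .
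\end{align*}
If $\fd_{1n}=0$, then
\[
 \lambda_{2,n}=\fc_{1n}-\tfrac12,\quad \Ucal_n^m=\Ical_{n-1}^m,\qquad
 \lambda_{3,n}=\fd_{2n}-\tfrac12,\quad
 \Vcal_n^m=\fc_{2n}\Ical_{n-1}^m+(\fd_{2n}-\fc_{1n})\Ncal_{n+1}^m .
\]
For $n=0$, the field $\Ncal_1^0$ is an eigenfunction with eigenvalue
$\fd_{20}-\frac12$. There are no other eigenvalues in $L^2(\bbS_R)^3$.
\end{thm}

\begin{proof}
Apply \eqref{eq:trac} to both terms of $\bQ_{k_s}$ and of $\bP_{k_p}$, and use
\eqref{eq:PQ} and \eqref{eq:alg}. On $\bbS_R$, with the Hankel functions
evaluated at $t_s$ in the first formula and at $t_p$ in the second, this gives
\begin{align*}
 \frac R\mu\,\partial_{\bnu}\bQ_{k_s}
 &=2(n^2-1)h_{n-1}\Ical-2n(n+2)h_{n+1}\Ncal-t_sh_n\big((n+1)\Ical-n\Ncal\big)\\
 &=-\big((n+1)A_s\Ical-nB_s\Ncal\big),\\
 \frac R{\lambda+2\mu}\,\partial_{\bnu}\bP_{k_p}
 &=2\kappa_p(n-1)h_{n-1}\Ical+2\kappa_p(n+2)h_{n+1}\Ncal-t_ph_n(\Ical+\Ncal)\\
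 &=-\big(A_p\Ical+B_p\Ncal\big).
\end{align*}
Up to sign, these are the columns of the first factor in \eqref{eq:matrix}. The
columns of the second factor are the coefficients in
Proposition~\ref{prop:single}. By \eqref{eq:jump}, the matrix \eqref{eq:matrix}
therefore represents $\frac12\bI+\bK^*$ on $\operatorname{span}\{\Ical,\Ncal\}$.
Likewise \eqref{eq:tracT} gives $(\frac12\bI+\bK^*)[\Tcal]=\fb_n\Tcal$. The
listed pairs come from the usual formulas for the eigenvalues and eigenvectors
of a $2\times2$ matrix. Since $\bK^*$ is bounded and block diagonal in an
orthogonal basis, each of its eigenvalues is an eigenvalue of a block.
\end{proof}

\begin{rem}\label{rem:misprint}
Multiplying out \eqref{eq:matrix} gives the coefficients of
\cite[Proposition 3.6]{DLL}, except that the two factors $j_{n-1}$ in the second
line of $\fc_{2n}$ there should read $j_{n+1}$. If
$\lambda_{2,n}\ne\lambda_{3,n}$, then $\Ucal_n^m$ and $\Vcal_n^m$ span their
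block. Otherwise the block is a scalar matrix or is similar to a Jordan block.
\end{rem}

\begin{rem}
As $\omega\to0$, the numbers $\fb_n-\frac12$, $\fc_{1n}-\frac12$ and
$\fd_{2n}-\frac12$ tend to
\[
 \frac3{4n+2},\qquad \frac{3-4\kappa_pn(n-1)}{2(4n^2-1)},\qquad
 \frac{4\kappa_p(n+1)(n+2)-3}{2(2n+1)(2n+3)} .
\]
These are the static eigenvalues of \cite{DLL0}.
\end{rem}

\section{Polariton resonance at finite frequency}

From now on $\Omega=B_R$, $k=k_s$, $\hat k=\omega/\sqrt{\hat\mu}$, $t=kR$ and
$\hat t=\hat kR$. We write $a\asymp b$ if $a/b$ lies between two positive
constants. A field is called \emph{toroidal} if it is a sum of terms
$g_{nm}(r)\Tcal_n^m$.

We first reduce \eqref{eq:lame} to a scalar problem. Let $g(r)$ be the
$\Tcal_n^m$-coefficient of an arbitrary $H^1$ field $\bu$ on a ball or annulus
$G$, and let $\bv=\chi(r)\Tcal_n^m$ be smooth. Then $\nabla\cdot\bv=0$ and
$r^2\Delta\bv=\big((r^2\chi')'-n(n+1)\chi\big)\Tcal_n^m$. Green's formula,
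\eqref{eq:tracT} and one integration by parts in $r$ give
\begin{equation}\label{eq:green}
 2\int_G\nabla^s\bu:\overline{\nabla^s\bv}\,d\bx
 =n(n+1)\int\Big((rg'-g)\overline{(r\chi'-\chi)}+(n-1)(n+2)g\overline\chi\Big)dr .
\end{equation}
Thus the elastic form decouples $g\Tcal_n^m$ from the rest of $\bu$. Denote by
$\|g\|_n^2$ the right-hand side of \eqref{eq:green} for $\chi=g$ and
$G=\Omega\setminus\overline D$. By Bessel's inequality,
\begin{equation}\label{eq:energy}
 E(\bu)\ge\Im\hat\mu\sum_{n,m}\|g_{nm}\|_n^2,
 \quad\text{with equality if $\bu$ is toroidal in the shell.}
\end{equation}
If $\bu$ solves \eqref{eq:lame}, then by \eqref{eq:green} the coefficient $g$
solves the spherical Bessel equation in each layer, away from the source. Both
$g$ and $\mu(r)(rg'-g)$ are continuous across the interfaces, where $\mu(r)$ is
the local shear modulus. Conversely, by \eqref{eq:tracT}, these are the
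transmission conditions for $g\Tcal_n^m$.

Let $\bF=\bGa^\omega*\bff$ be the Newtonian potential of the source. Near
$\overline\Omega$ its $\Tcal_n^m$-coefficient has the form $f_{nm}j_n(kr)$. The
field $\bu-\bF$ is radiating, and its pressure part is a gradient, which is
orthogonal to $\Tcal_n^m$. Hence $g-f_{nm}j_n(kr)$ is a multiple of $h_n(kr)$
just outside $\Omega$. Put
\[
 \alpha_n(\tau)=\frac{\tau j_n'(\tau)}{j_n(\tau)}-1,\qquad
 \beta_n(\tau)=1-\frac{\tau h_n'(\tau)}{h_n(\tau)} .
\]
Eliminating that multiple with the Wronskian, we see that the two conditions at
$r=R$ reduce to
\begin{equation}\label{eq:bc}
 \hat\mu\,(rg'-g)\big|_{r=R-}+\mu\beta_n(t)\,g(R)
 =\phi_{nm}:=-\frac{\rmi\mu f_{nm}}{t\,h_n(t)} .
\end{equation}
For $g=j_n(\hat kr)$ the left-hand side equals
\[
 \psi_n(\hat\mu):=j_n(\hat t)\Lambda_n(\hat\mu),\qquad\text{where}\quad
 \Lambda_n(z)=z\,\alpha_n(\omega R/\sqrt z)+\mu\beta_n(t).
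\]

\begin{lem}\label{lem:zero}
Let $U=\{z:|z+\mu|\le\mu/4\}$. There is $N_0$ such that, for $n\ge N_0$, the
function $\Lambda_n$ has exactly one zero $z_n$ in $U$. Moreover,
$|\Lambda_n(z)|\asymp n|z-z_n|$ on $U$, uniformly in $n$, and
\begin{equation}\label{eq:zn}
 z_n=-\mu-\frac{3\mu}n+\frac{\omega^2R^2-3\mu}{n^2}+\Ocal(n^{-3}),\qquad
 0<\Im z_n\le C|h_n(t)|^{-2}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:rec} and \eqref{eq:asym}, uniformly for bounded $\tau$,
\begin{equation}\label{eq:ab}
 \alpha_n(\tau)=n-1-\frac{\tau^2}{2n}+\Ocal(n^{-2}),\qquad
 \beta_n(\tau)=n+2-\frac{\tau^2}{2n}+\Ocal(n^{-2}).
\end{equation}
Hence, for large $n$, $\Lambda_n$ is holomorphic on $|z+\mu|\le\mu/2$, and there
\[
 \Lambda_n(z)=(n-1)z+(n+2)\mu-\omega^2R^2/n+\Ocal(n^{-2}).
\]
Rouch\'e's theorem gives the unique zero, and the last formula gives its
expansion. By Cauchy's estimate $\Lambda_n'=n-1+\Ocal(n^{-2})$ on $U$, so
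\[
 \Lambda_n(z)=\big(n-1+\Ocal(n^{-2})\big)(z-z_n)\qquad(z\in U).
\]
Take $z=\Re z_n$ and compare imaginary parts. Since $\alpha_n(\tau)$ is real when
$\tau^2$ is real, the left-hand side has imaginary part
$\mu\,\Im\beta_n(t)=-\mu/(t|h_n(t)|^2)$, by the Wronskian. This gives the bounds
on $\Im z_n$.
\end{proof}

We set $p_n=\mu+z_n$. By \eqref{eq:asym} and \eqref{eq:zn}, $\Im p_n$ decays
faster than any exponential.

\begin{thm}\label{thm:res}
Let $D=\emptyset$, let $f_{n_0m}\ne0$ for some $n_0\ge1$ and $m$, and let $\bu$
solve \eqref{eq:lame}. In each of the following cases polariton resonance
occurs, whatever the value of $\hat\lambda$.
\begin{enumerate}
\item[(i)] If $\hat\mu$ stays in a compact subset of $\mathbb{C}\setminus\{0\}$
and $\Im\hat\mu>M|\psi_{n_0}(\hat\mu)|^2$, then $E(\bu)\ge cM$, with $c>0$
independent of $M$.
\item[(ii)] If $n_0\ge N_0$ and $\hat\mu=-\mu+\rmi/M+p$ with
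$p=p_{n_0}+\Ocal(1/M)$, then $E(\bu)\ge M$ for all large $M$.
\end{enumerate}
\end{thm}

\begin{proof}
In $\Omega$ we have $g_{n_0m}=a\,j_{n_0}(\hat kr)$, and \eqref{eq:bc} reads
$a\,\psi_{n_0}(\hat\mu)=\phi_{n_0m}\ne0$. The quantity
$\|j_{n_0}(\hat kr)\|_{n_0}$ is continuous in $\hat k\neq0$. It is positive,
because $j_{n_0}(\hat kr)$ is not a multiple of $r$. So \eqref{eq:energy} gives
$E(\bu)\ge c\,\Im\hat\mu/|\psi_{n_0}(\hat\mu)|^2$ on compact sets, which proves
(i). In case (ii), $\hat\mu=z_{n_0}+\Ocal(1/M)$. Thus
$\psi_{n_0}(\hat\mu)=\Ocal(1/M)$ and $\Im\hat\mu\ge\frac12\Im z_{n_0}>0$ for
large $M$. The same inequality then gives $E(\bu)\ge c'M^2\ge M$.
\end{proof}

\begin{rem}
The denominator $\widetilde\psi_{1,n,m}$ in \cite[Theorem 4.1]{DLL} is $\psi_n$
times $k\hat kR^3j_n(t)h_n(t)h_n(\hat t)$. The zeros of this factor come from
the layer potential representation and play no role in resonance. The number
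$q_{1,n}$ there is $-p_n$. For $n=100$, $\omega=5$ and $R=\mu=1$, the expansion
\eqref{eq:zn} gives $p_n\approx-0.0278$, which agrees in modulus with the
numerical value in \cite[Remark 4.3]{DLL}.
\end{rem}

\section{CALR at finite frequency}

Let $D=B_{r_i}$ and $\Omega=B_{r_e}$, so that $R=r_e$. Put $\rho=r_i/r_e<1$ and
$r_*=\sqrt{r_e^3/r_i}$. As in \cite{DLL}, we assume that $\bF$ is toroidal in
$\Omega$:
\begin{equation}\label{eq:F}
 \bF=\sum_{n\ge1}\sum_{|m|\le n}f_{nm}\,j_n(kr)\Tcal_n^m\qquad\text{in }\Omega .
\end{equation}
Unlike \cite{DLL}, we do not ask the series to start at a large index. We
consider the same solution as there, namely the one for which $\bu-\bF$ is
toroidal, and we call it the toroidal solution. Set
\[
 \tilde f_n=\frac{\big(\sum_m|f_{nm}|^2\big)^{1/2}}{(2n+1)!!},\qquad
 F_n=\tilde f_n\,(kr_e)^n,\qquad
 \Ecal_n=n^3\tilde f_n^2(kr_*)^{2n}=n^3\rho^{-n}F_n^2 .
\]
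Suppose that $\bff$ vanishes in $B_\varrho$ for some $\varrho>r_e$. Then the
$\Tcal_n^m$-coefficient of $\bF$ is $f_{nm}j_n(kr)$ throughout $B_\varrho$. Since
$\bF\in H^1(B_\varrho)^3$, \eqref{eq:green} and \eqref{eq:asym} give
\begin{equation}\label{eq:sum}
 \sum_nn^3\tilde f_n^2(k\varrho)^{2n}<\infty .
\end{equation}
Some $\varrho>r_e$ always has this property, so $F_n$ decays exponentially.

\begin{thm}\label{thm:calr}
Assume \eqref{eq:F}. Let $n_0$ be sufficiently large, let $\breve\lambda$ and
$\hat\lambda$ be arbitrary, and let
\begin{equation}\label{eq:tune}
 \breve\mu=\mu,\qquad \hat\mu=-\mu+\rmi\rho^{n_0}+p,\qquad
 |p-p_{n_0}|\le\tfrac12\rho^{n_0};
\end{equation}
for instance, one may take the real number $p=\Re p_{n_0}$. Then \eqref{eq:lame}
has a unique toroidal solution, and
\begin{equation}\label{eq:main}
 c\,\Ecal_{n_0}\le E(\bu)\le C\big(\Ecal_{n_0}+\rho^{n_0}\big),\qquad
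 |\bu-\bF|\le C\quad\text{for }r\ge r_e^2/r_i ,
\end{equation}
with $c,C>0$ independent of $n_0$, $p$, $\breve\lambda$ and $\hat\lambda$. In
particular, the following hold.
\begin{enumerate}
\item[(i)] If $\bff$ is supported in $B_{r_*}$ and
$\limsup_n\tilde f_n^{1/n}>1/(kr_*)$, then CALR occurs: $E(\bu)\to\infty$ along a
sequence of values of $n_0$, while $|\bu|\le C$ for $r\ge r_e^2/r_i$.
\item[(ii)] If $\bff$ is supported outside $B_{r_*}$, then there is no
resonance; in fact $E(\bu)\to0$ as $n_0\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
We enlarge $N_0$ finitely many times, depending only on $\omega,\mu,r_i,r_e$, and
only then take $n_0$ large.

\emph{Step 1: only the degree $n_0$ is resonant.} By \eqref{eq:zn},
$\Re(z_{n+1}-z_n)\ge2\mu n^{-2}$ for $n\ge N_0$. By \eqref{eq:tune},
$\frac12\rho^{n_0}\le|\hat\mu-z_{n_0}|\le\frac32\rho^{n_0}\le\mu n_0^{-2}$.
Therefore $\hat\mu\in U$ and
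\begin{equation}\label{eq:gap}
 \Re\hat\mu<-\mu,\qquad \Im\hat\mu\asymp\rho^{n_0},\qquad
 |\hat\mu-z_n|\ge\mu n^{-2}\quad(n\ge N_0,\ n\ne n_0).
\end{equation}
In particular, $|\hat\mu-z_n|\ge\frac12\rho^n$ for every $n\ge N_0$.

\emph{Step 2: the degrees $n\ge N_0$.} In the shell write $g_{nm}=aJ+bH$, where
\[
 J=\frac{j_n(\hat kr)}{j_n(\hat kr_e)},\qquad
 H=\frac{h_n(\hat kr)}{h_n(\hat kr_i)} .
\]
Then $rJ'-J=\alpha_n(\hat kr)J$ and $rH'-H=-\beta_n(\hat kr)H$. By
\eqref{eq:asym}, $|J|\asymp(r/r_e)^n$ and $|H|\asymp(r_i/r)^{n+1}$, so that
$\|J\|_n^2\asymp\|H\|_n^2\asymp n^3$ by \eqref{eq:ab}. In the core $g_{nm}$ is a
multiple of $j_n(kr)$, so the conditions at $r_i$ reduce to
$\hat\mu(rg'-g)|_{r_i+}=\mu\alpha_n(kr_i)g(r_i)$. This equation and
\eqref{eq:bc} form the system
\begin{equation}\label{eq:sys}
 G_n(\hat\mu)\,b=\Ocal(n\rho^n)\,a,\qquad
 \Lambda_n(\hat\mu)\,a+\Ocal(n\rho^n)\,b=\phi_{nm},
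\end{equation}
where
\[
 G_n(\hat\mu)=\hat\mu\beta_n(\hat kr_i)+\mu\alpha_n(kr_i)
 =(n+2)\hat\mu+(n-1)\mu+\Ocal(n^{-1}).
\]
Since $\Re\hat\mu<-\mu$, we have $\Re G_n\le-2\mu$. Hence $b=\Ocal(n\rho^n)a$ and
$\big(\Lambda_n+\Ocal(n^2\rho^{2n})\big)a=\phi_{nm}$. The error term is
negligible, because $|\Lambda_n|\asymp n|\hat\mu-z_n|\ge\frac12n\rho^n$. So
\eqref{eq:sys} is uniquely solvable, with $|a|\asymp|\phi_{nm}/\Lambda_n|$,
$|g_{nm}(r_e)|\asymp|a|$ and $\|g_{nm}\|_n^2\asymp n^3|a|^2$. Finally,
$\sum_m|\phi_{nm}|^2\asymp n^2F_n^2$ by \eqref{eq:asym}. We conclude that
\begin{equation}\label{eq:modes}
 \sum_m\|g_{nm}\|_n^2\asymp\frac{n^3F_n^2}{|\hat\mu-z_n|^2},\qquad
 |g_{nm}(r_e)|\le C\rho^{-n}F_n .
\end{equation}

\emph{Step 3: the degrees $n<N_0$.} For each of these, the transmission
conditions form a square linear system whose matrix is continuous in $\hat\mu$.
It is invertible at $\hat\mu=-\mu$. Indeed, let $g$ be a solution with
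$f_{nm}=0$. As $\mu(r)$ is real, the flux $\mu(r)r^2\Im(g'\overline g)$ is
constant, and it vanishes at $r=0$. Outside $\Omega$ we have $g=e\,h_n(kr)$ for
a constant $e$, and the flux equals $\mu|e|^2/k$. So $e=0$, and then $g\equiv0$
by uniqueness for the ordinary differential equation. Since $\hat\mu\to-\mu$ as
$n_0\to\infty$, these finitely many modes are uniquely determined and uniformly
bounded.

\emph{Step 4: summation.} For $n>n_0$ the coefficients $a$ and $b$ are bounded
by a power of $n$ times $F_n$. Hence the series for $\bu-\bF$ converges in
$H^1_{\rm loc}$ and defines the unique toroidal solution. We use
\eqref{eq:energy}, \eqref{eq:gap} and \eqref{eq:modes}. The degree $n_0$
contributes to $E(\bu)$ an amount
$\asymp\rho^{n_0}n_0^3F_{n_0}^2\rho^{-2n_0}=\Ecal_{n_0}$. All other degrees
together contribute at most
$C\rho^{n_0}\big(1+\sum_nn^7F_n^2\big)\le C\rho^{n_0}$. This is the first
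estimate in \eqref{eq:main}.

Outside $\Omega$,
\[
 \bu-\bF=\sum_{n,m}\big(g_{nm}(r_e)-f_{nm}j_n(kr_e)\big)
 \frac{h_n(kr)}{h_n(kr_e)}\,\Tcal_n^m .
\]
For $r\ge r_e/\rho=r_e^2/r_i$ we have
$|h_n(kr)|\le|h_n(kr_e/\rho)|\le C\rho^n|h_n(kr_e)|$. Together with
\eqref{eq:modes} and $|\Tcal_n^m|\le Cn^{3/2}$, this gives
$|\bu-\bF|\le C\big(1+\sum_nn^{5/2}F_n\big)\le C$, which is the second estimate.

In case (i), $\limsup_n\Ecal_n=\infty$, and $\bF$ is bounded for
$r\ge r_e^2/r_i>r_*$. In case (ii), \eqref{eq:sum} with $\varrho=r_*$ gives
$\Ecal_n\to0$. Both assertions now follow from \eqref{eq:main}.
\end{proof}

\begin{rem}
The condition on $\tilde f_n$ in (i) is the hypothesis $\tau_1>0$ of
\cite[Theorem 5.1]{DLL}, where
$\limsup_n\tilde f_n^{2/n}=(kr_*)^{-2}+\tau_1$. At each large degree with
$\tilde f_{n_0}^2\ge((kr_*)^{-2}+\tau_1)^{n_0}$, \eqref{eq:main} gives the bound
$E(\bu)\ge n_0(1+\tau_1k^2r_*^2)^{n_0}$ stated there. Boundedness is obtained
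here for $r\ge r_e^2/r_i$, which improves on the radius $r_e^3/r_i^2$ of
\cite{DLL}.

The hypothesis $\tau_1>0$ does not follow from the location of the source. Take
the surface density $\sum_nc_n\Tcal_n^0$ on $\bbS_\varrho$ with
$r_e<\varrho<r_*$. The interior form of Proposition~\ref{prop:single}, with $j_n$
and $h_n$ interchanged, gives $\Ecal_n\asymp n|c_n|^2(r_*/\varrho)^{2n}$. Thus
CALR occurs for $c_n=n^{-2}$, whereas $E(\bu)\to0$ for $c_n=1/n!$.
\end{rem}

\begin{rem}\label{rem:root}
In \cite{DLL} the number $p$ is subject to a condition
$p^2+q_{2,n_0}=\Ocal(\rho^{2n_0})$, which serves to make the determinant of the
$n_0$-th mode small. The printed formula for $q_{2,n}$ lacks an operation sign
and contains an undefined symbol, so \eqref{eq:tune} takes its place here. By
\eqref{eq:sys} the determinant is $\Lambda_nG_n+\Ocal(n^2\rho^{2n})$. It is small
near $z_n$ and also near the zero $w_n$ of $G_n$.

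The second choice gives no resonance. The proof of Lemma~\ref{lem:zero} applies
to $G_n$ and yields
\[
 w_n=-\mu+\frac{3\mu}n+\frac{\omega^2r_i^2-6\mu}{n^2}+\Ocal(n^{-3}).
\]
This zero is real, because $\beta_n$ is real on the imaginary axis. For
$\hat\mu=w_{n_0}+\rmi\rho^{n_0}$, Step~1 gives $\Re\hat\mu>-\mu$ and
$|G_n|\ge cn\rho^n$, and hence $\Re\Lambda_n\ge2\mu$, for all $n\ge N_0$. Then
\eqref{eq:sys} gives $|a|+|b|\le C|\phi_{nm}|$. So $E(\bu)=\Ocal(\rho^{n_0})$ for
every source satisfying \eqref{eq:F}, and the tuning has to be made at $z_{n_0}$,
as in \eqref{eq:tune}.
\end{rem}

\end{document}
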